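\documentclass[a4paper,10pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,bbm}
\usepackage{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\db}{\,\frac{d\beta}{\beta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{\alph{enumi})}

\title{Entropy bounds the curvature of reversible Markov chains in every metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study reversible Markov chains which have positive coarse Ricci curvature $\kappa$ in some metric, which need not be related to the transition graph. We prove that $\kappa H\leq 3h$, where $H$ is the entropy of the stationary measure and $h$ is the entropy rate, and that the mutual information between $X_0$ and $X_t$ is at most $e(1-\kappa)^tH$. Both inequalities are optimal up to the numerical constant. The first shows that no choice of metric makes a family of bounded degree expanders uniformly positively curved: the largest curvature attainable on $n$ vertices is of exact order $1/\log n$. The second is an averaged form of the Peres--Tetali conjecture which holds although the conjecture itself is false. The method also gives a lower bound for all Markovian couplings. On a graph of bounded degree they need order $\log n\,\log(1/\epsilon)$ steps to succeed with probability $1-\epsilon$, for $\epsilon$ small.
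\end{abstract}

\section{Introduction}
The coarse Ricci curvature of \cite{OLLIVIER:09} depends on two objects, a Markov kernel and a metric. In \cite{VOLLERING:17} V\"ollering lets the kernel select the metric. He constructs metrics of constant curvature, called Wasserstein eigendistances, and raises the question which features of the chain they encode. On a finite space the curvature of a proper eigendistance is the largest curvature $\kappa_*$ which the chain has in any metric, and it describes the best exponential rate at which a Markovian coupling can coalesce. So $\kappa_*$ measures what contraction arguments such as path coupling \cite{BUBLEY:DYER:97} can achieve. It is bounded by the absolute spectral gap, with equality for monotone chains \cite{BURDZY:KENDALL:00,SALEZ:24}.

In this paper we show that reversible chains obey a second universal bound, which is of a different nature. If the curvature is at least $\kappa>0$ in some metric, then the stationary chain satisfies
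\begin{align}\label{eq:intro}
\kappa\, H(X_0)\leq 3\,H(X_1\,|\,X_0)\qquad\text{and}\qquad I(X_0;X_t)\leq e\,(1-\kappa)^t\,H(X_0).
\end{align}
The metric has disappeared from these inequalities. There is no diameter, no smallest distance and no smallest transition probability. Without reversibility both are false. They bear on three known problems.

The first is the question of Milman and Naor whether expanders can be non-negatively curved \cite[Problem T]{OLLIVIER:10}. For the graph distance Salez \cite{SALEZ:22} showed that they cannot, and by now polynomial volume growth is known \cite{BRENA:HUTCHCROFT:MUNCH:26,POLY:26}. If the metric is free, then curvature $0$ is always provided by $\ind_{x\neq y}$, and the question becomes whether the curvature can stay positive, as the spectral gap does. The results for the graph distance do not apply here. Neither does the Bonnet--Myers theorem of \cite{OLLIVIER:09}, since a metric of bounded diameter can have structure on arbitrarily many scales. We answer this question, and determine the optimal order of the curvature.

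The second is the Peres--Tetali conjecture that positive curvature implies exponential decay of relative entropy at a comparable rate, see \cite[Conjecture 3.1]{ELDAN:LEE:LEHEC:17} and \cite[Problem M]{OLLIVIER:10}. M\"unch \cite{MUNCH:23} disproved it. It does hold under the additional hypothesis of non-negative sectional curvature, by \cite{MUNCH:23} for the graph distance and by Caputo, M\"unch and Salez \cite{CAPUTO:MUNCH:SALEZ:24} for any metric on a finite space. The second inequality in \eqref{eq:intro} says that for a chain started at a typical point no additional hypothesis is needed.

The third concerns the limits of Markovian couplings. These are known to be much slower than mixing for particular chains \cite{BURDZY:KENDALL:00,KUMAR:RAMESH:01}. We obtain a lower bound which applies to all reversible chains with a small entropy rate, and in particular to every large graph of bounded degree.

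The main inequalities are stated in Section \ref{section:entropy}, and couplings and expanders are treated in Section \ref{section:coupling}. The examples of Section \ref{section:examples} show which parts of the statements are necessary, and Section \ref{section:mixing} contains applications to mixing. Related ideas and open problems are collected in Section \ref{section:discussion}, and the proofs are in Section \ref{section:proofs}.

\section{Curvature and entropy}\label{section:entropy}
Let $(P^x)_{x\in E}$ be a Markov kernel on a Polish space $E$, and write $P_t^x$ for the law after $t\in\bN=\{0,1,\dots\}$ steps. Unless the contrary is said, \emph{$P$ is reversible with respect to a probability measure $\pi$}, and $(X_t)_{t\in\bN}$ is the chain started from $\pi$.

Logarithms are natural, $D(\cdot\|\cdot)$ is relative entropy and $I(\cdot\,;\cdot)$ is mutual information. The entropy of a probability measure $\mu$ is $H(\mu)=-\sum_x\mu(x)\log\mu(x)$ if $\mu$ is purely atomic, and $H(\mu)=\infty$ otherwise. The quantities of interest are
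\[ H:=H(\pi),\qquad h:=\int H(P^x)\,\pi(dx),\qquad I(X_0;X_t)=\int D(P_t^x\|\pi)\,\pi(dx). \]
Note that $h\leq\log k$ if every $P^x$ is supported on at most $k$ points.

A \emph{cost} is a measurable function $c:E\times E\to[0,\infty)$ whose mean $\langle c\rangle:=\int c\;d(\pi\otimes\pi)$ is finite. With $\cP_{x,y}$ the set of couplings of $P^x$ and $P^y$, put
\[ W(c)(x,y):=\inf_{\nu\in\cP_{x,y}}\int c\;d\nu. \]
\begin{definition}
A metric $\rho$ on $E$ is admissible if it is lower semi-continuous and $\langle\rho\rangle<\infty$. It has curvature at least $\kappa$ if $W(\rho)\leq(1-\kappa)\rho$.
\end{definition}
An admissible metric does not have to generate the topology of $E$, and on a finite space every metric is admissible.

\begin{theorem}[Entropy--curvature inequality]\label{thm:entropy-curvature}
If some admissible metric has curvature at least $\kappa\in(0,1]$, then
\[ \kappa H\leq 3h. \]
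In particular, if $h<\infty$ then $\pi$ is purely atomic.
\end{theorem}

\begin{theorem}[Decay of information]\label{thm:decay}
If $H<\infty$ and some admissible metric has curvature at least $\kappa\in(0,1]$, then for all $t\in\bN$
\[ \int D(P_t^x\|\pi)\,\pi(dx)\leq e\,(1-\kappa)^t H. \]
\end{theorem}
Since $H=\int D(\delta_x\|\pi)\,\pi(dx)$, this is, up to the factor $e$, the average over Dirac masses $\mu$ of the inequality $D(\mu P_t\|\pi)\leq(1-\kappa)^tD(\mu\|\pi)$. The latter is proved in \cite{CAPUTO:MUNCH:SALEZ:24} under non-negative sectional curvature and fails in general.

Both theorems are limits of a statement about finite resolution, which is also meaningful when $H=\infty$. To formulate it we use the metric to put a price on information.
\begin{definition}
An observation is a Markov kernel $(K^x)_{x\in E}$ from $E$ to some finite set. Its information is
\[ \cI(K):=\int D(K^x\|\pi K)\,\pi(dx), \]
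the mutual information between $X_0$ and a sample of $K^{X_0}$. For a cost $c$ let $\cC(c)$ be the class of observations with $D(K^x\|K^y)\leq c(x,y)$ for all $x,y\in E$, and set
\[ \Phi(c):=\sup_{K\in\cC(c)}\cI(K),\qquad \Phi_t(c):=\sup_{K\in\cC(c)}\cI(P_tK), \]
where $(P_tK)^x=\int K^z\,P^x_t(dz)$.
\end{definition}
Thus $\Phi(c)$ is the most one can learn about $X_0$ by looking at $X_0$ with budget $c$, and $\Phi_t(c)$ is the most one can learn about $X_0$ by looking at $X_t$ with the same budget.

\begin{theorem}\label{thm:cost}
Let $c$ be a cost with $W(c)\leq(1-\kappa)c$ for some $\kappa\in(0,1]$. Then
\[ \Phi_t(c)\leq e\,(1-\kappa)^t\,\Phi(c)\quad\text{for all }t\in\bN,\qquad\text{and}\qquad \kappa\,\Phi(c)\leq 3h. \]
\end{theorem}
The triangle inequality is not needed here. Therefore the theorem covers all $p$-Wasserstein eigendistances of \cite{VOLLERING:17}, which are the pseudo-metrics with $W(\rho^p)=(1-\kappa)^p\rho^p$.
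\begin{corollary}\label{cor:eigendistance}
Let $E$ be finite and let $\rho$ be a $p$-Wasserstein eigendistance with curvature $\kappa\in[0,1]$. Write $[x]=\{y:\rho(x,y)=0\}$. Then $\bigl(1-(1-\kappa)^p\bigr)\,H([X_0])\leq 3h$.
\end{corollary}

\section{Markovian couplings and expanders}\label{section:coupling}
In this section $E$ is finite with $n\geq2$ points and $P$ is irreducible. Let
\[ \kappa_*:=\sup\{\kappa:\text{some metric on $E$ has curvature at least }\kappa\}\in[0,1]. \]
\begin{definition}
A co-adapted coupling is a process $(X_t,Y_t)_{t\in\bN}$ on $E\times E$, with arbitrary initial law, which is adapted to a filtration $(\cF_t)$ such that given $\cF_t$ the laws of $X_{t+1}$ and $Y_{t+1}$ are $P^{X_t}$ and $P^{Y_t}$. Its meeting time is $\tau:=\inf\{t:X_t=Y_t\}$.
\end{definition}
This includes all Markovian couplings, whether time-homogeneous or not. The following description of $\kappa_*$ is of a standard type and does not require reversibility. We include a proof for completeness.
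\begin{proposition}\label{prop:kappa-star}
Fix a connected graph with vertex set $E$. Then $1-\kappa_*$ is the infimum of those $\theta>0$ for which every edge is the starting point of a co-adapted coupling with $\bP(X_t\neq Y_t)=O(\theta^t)$. If a metric satisfies $W(\rho)=(1-\kappa)\rho$, then $\kappa=\kappa_*$.
\end{proposition}
Hence Theorem \ref{thm:entropy-curvature} bounds the asymptotic rate of every co-adapted coupling. By itself this would leave room for a coupling which is fast except on a very unlikely event. The next theorem rules this out. Distinct states $x,y$ are called neighbours if $P^x(y)>0$, and $d$ is the resulting graph distance.

\begin{theorem}[Lower bound for couplings]\label{thm:coupling}
Consider any co-adapted coupling started from $\pi\otimes\pi$, and any $t\in\bN$.
\begin{enumerate}
\item If $H\geq 8\max(h,1)$, then
\[ \bP(\tau>t)\geq\frac{H}{12\log n}\exp\left(-\frac{23\,h\,t}{H}\right). \]
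\item If each state has at most $\Delta$ neighbours and $N:=H/\log(2\Delta)\geq12$, then
\[ \bE\, d(X_t,Y_t)\geq\frac{N}{12}\exp\left(-\frac{23\,t}{N}\right). \]
\end{enumerate}
\end{theorem}
For comparison, the usual coupling of the lazy walk on $\{0,1\}^N$ has expected distance $\frac N2(1-\frac1N)^t$. Part b) says that this coupon collector behaviour cannot be beaten by any reversible chain: it takes order $N\log N$ steps to bring the expected distance below $1$.

\begin{theorem}[Curvature of sparse graphs]\label{thm:expander}\
\begin{enumerate}
\item The simple or lazy random walk on a connected graph with $n$ vertices and maximal degree $\Delta$ satisfies
\[ \kappa_*\leq\frac{3\log(\Delta+1)}{\log(n/\Delta)}. \]
If $n\geq(\Delta+1)^9$, then every co-adapted coupling started from $\pi\otimes\pi$ has
\[ \bP(\tau>t)\geq\frac1{14}\exp\left(-\frac{26\log(\Delta+1)}{\log n}\,t\right),\qquad t\in\bN. \]
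\item There are constants $a,C>0$ and arbitrarily large $4$-regular graphs on which the lazy random walk has spectral gap at least $a$ and $\kappa_*\geq a/\log n$. From every pair of vertices there is a co-adapted coupling with $\bP(\tau>t)\leq C(\log n)^2e^{-at/\log n}$.
\end{enumerate}
\end{theorem}
On a family of bounded degree expanders the lazy walk is within $\epsilon$ of equilibrium after $O(\log n+\log(1/\epsilon))$ steps. By a), a co-adapted coupling needs order $\log n\cdot\log(1/\epsilon)$ steps to fail with a small probability $\epsilon$. In particular no such coupling succeeds in time $O(\log n)$ with probability tending to one, and no large member of the family has an efficient coupling in the sense of \cite{BURDZY:KENDALL:00}. Part b) shows that the order $1/\log n$ in a), and the order $N\log N$ above, are attained even among expanders.

\section{Examples}\label{section:examples}

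\subsection{Resampling}\label{example:resampling}
Let $\pi$ be uniform on $n$ points and $P^x=(1-\kappa)\delta_x+\kappa\pi$. The metric $\ind_{x\neq y}$ has constant curvature $\kappa$, and
\[ H=\log n,\qquad h=\kappa\log n+O(1),\qquad I(X_0;X_t)=(1-\kappa)^t\log n+O(1). \]
So for every $\kappa\in(0,1)$ and every $t$, the constants $3$ and $e$ in Theorems \ref{thm:entropy-curvature} and \ref{thm:decay} cannot be replaced by numbers below $1$.

\subsection{The shift register}
On $\{0,1\}^m$ let the chain move from $(x_1,\dots,x_m)$ to $(x_2,\dots,x_m,\xi)$, with $\xi$ a fair bit. This chain is not reversible. Two copies using the same bits agree after $m$ steps, so $\kappa_*=1$ by Proposition \ref{prop:kappa-star}. On the other hand $H=m\log2$, $h=\log2$ and $I(X_0;X_1)=(m-1)\log 2$. Thus Theorems \ref{thm:entropy-curvature}, \ref{thm:decay} and \ref{thm:coupling} fail without reversibility, whatever the constants.

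\subsection{Random walk with a drift}\label{example:drift}
On $\{0,\dots,m\}$ step up with probability $\frac18$ and down with probability $\frac14$ whenever possible, and stay put otherwise. The chain is monotone, and its non-trivial eigenvalues lie in $[0,\frac58+\frac{\sqrt2}4]$. So $\kappa_*\geq\frac1{50}$ by Corollary \ref{cor:monotone} below, and $H$ is bounded in $m$. Still, the chain started at $m$ needs order $m$ steps to mix. The average over $x$ in Theorem \ref{thm:decay} can therefore not be replaced by a supremum.

\subsection{Group actions}
Let a countable group act on $E$ by measurable maps which preserve a non-atomic probability measure $\pi$. Take a symmetric probability measure $\mu$ of finite entropy on the group, and let $P^x=\sum_g\mu(g)\delta_{gx}$. Then $P$ is reversible with $h\leq H(\mu)<\infty=H$. By Theorem \ref{thm:entropy-curvature} no admissible metric has positive curvature. This is so even when the action has a spectral gap, as do the rotations of the sphere in \cite{LPS:86}.

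\section{Mixing estimates}\label{section:mixing}
For a metric $\rho$ of curvature $\kappa$, path coupling bounds the mixing time by order $\kappa^{-1}\log(\max\rho/\min_{x\neq y}\rho)$, up to an additive term of order $\kappa^{-1}$. This ratio can be enormous for a metric of nearly optimal curvature. The spectral bound replaces it by $1/\min\pi\geq|E|$, see \cite{LEVIN:PERES:17} for both. Theorem \ref{thm:decay} replaces it by $\log|E|$.

\begin{corollary}\label{cor:mixing}
Let $E$ be finite and $P$ irreducible. Then
\[ \sum_x\pi(x)\,\|P_t^x-\pi\|_{TV}\leq\Bigl(\frac e2\,(1-\kappa_*)^t\log|E|\Bigr)^{\frac12}. \]
Suppose in addition that $\kappa_*>0$ and that the symmetries of $P$ act transitively on $E$, as for a random walk on a group. Then $\max_x\|P_t^x-\pi\|_{TV}\leq\epsilon$ for all
\[ t\geq\kappa_*^{-1}\bigl(\log\log|E|+2\log(1/\epsilon)+1\bigr). \]
\end{corollary}

Call $P$ monotone if $E$ carries a partial order with connected comparability graph such that $P^y$ stochastically dominates $P^x$ whenever $x\leq y$. The first assertion below is known \cite{BURDZY:KENDALL:00,SALEZ:24}.
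\begin{corollary}\label{cor:monotone}
Let $E$ be finite and $P$ irreducible and monotone, and let $\lambda$ be the norm of $P$ on the mean zero functions in $L^2(\pi)$. Then $\kappa_*\geq1-\lambda$, and hence $I(X_0;X_t)\leq e\lambda^tH$.
\end{corollary}
For instance, consider heat-bath dynamics for a ferromagnetic Ising model with $k$ spins, on any graph and at any temperature. After $(1-\lambda)^{-1}\log(k/\epsilon^2)$ steps its distance to equilibrium, averaged over the starting point, is at most $\epsilon$.

On continuous spaces the gain appears in the accuracy. Wasserstein contraction alone reaches accuracy $\epsilon$ in time of order $\kappa^{-1}\log(1/\epsilon)$. In finite dimension, order $\kappa^{-1}\log\log(1/\epsilon)$ is enough outside an event of small probability.
\begin{corollary}\label{cor:resolution}
Let $\rho$ be admissible with curvature at least $\kappa\in(0,1]$. Suppose that for some $q\geq1$ and all $r\in(0,\frac12]$ the space is covered by at most $r^{-q}$ closed balls of radius $r$. Then for $\epsilon\in(0,\frac12]$ and $t\in\bN$ there is a measurable function $\delta\geq0$ with
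\[ \int\delta\;d\pi\leq2\epsilon+3\bigl((1-\kappa)^t\,q\log(q/\epsilon)\bigr)^{\frac12} \]
such that for every $x$ some coupling $(Y,Z)$ of $P_t^x$ and $\pi$ has $\bP(\rho(Y,Z)>4\epsilon)\leq\delta(x)$.
\end{corollary}

\section{Discussion and open problems}\label{section:discussion}

\subsection{The method}
Curvature enters the proof only in one way: an observation of $X_t$ with budget $\beta\rho$ is an observation of $X_0$ with the smaller budget $(1-\kappa)^t\beta\rho$. This is a well-known consequence of the convexity of relative entropy. Reversibility also enters only once, in Lemma \ref{lemma:exchange}. There it lets us trade an observation of $X_t$ for a coarser observation of $X_0$, and then exchange the two ends. Each trade costs a small fraction of the entropy present at the current scale. Adding up over the scales gives a fraction of $H$, however many scales there are.

Averaging entropy over scales is a familiar device in fractal geometry, see \cite{HOCHMAN:SHMERKIN:12}, and $\beta\mapsto\Phi(\beta\rho)$ plays the part of a rate--distortion function. The form of Theorem \ref{thm:decay} resembles the edge--vertex inequality for factors of i.i.d.\ on the $k$-regular tree, which bounds the mutual information of neighbours by $2/k$ times the entropy \cite{BACKHAUSZ:SZEGEDY:18,BGH:17}. That inequality comes from counting on random regular graphs and is not used here.

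\subsection{The optimal constants}
By Example \ref{example:resampling} the best constant in Theorem \ref{thm:entropy-curvature} lies in $[1,3]$, and the best constant in Theorem \ref{thm:decay} lies in $[1,e]$. For finite chains of non-negative sectional curvature both equal $1$, by \cite{CAPUTO:MUNCH:SALEZ:24}. We do not know whether $\kappa H\leq h$ holds for all reversible chains.

\subsection{Coupling with probability one half}
On graphs of bounded degree Theorem \ref{thm:coupling} gives the lower bound $\log n\log\log n$ for the time needed to make the expected distance small, or to make the failure probability smaller than $1/\log n$. It does not exclude a co-adapted coupling which succeeds with probability $\frac12$ in time $O(\log n)$. Does such a coupling exist on some sequence of graphs of bounded degree?

\section{Proofs}\label{section:proofs}
We use the standard rules of information theory, for which we refer to \cite{GRAY:11}: the chain rule, data processing, joint convexity of $D$, and the inequalities of Fano and Pinsker. We also use that
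\begin{align}\label{eq:partitions}
H=\sup_\phi H(\phi(X_0)),\qquad I(X_0;X_t)=\sup_\phi I(\phi(X_0);\phi(X_t)),
\end{align}
where $\phi$ ranges over the measurable maps from $E$ to finite sets. All mutual informations involving the output of an observation are finite, as the output takes finitely many values.

\subsection{Proof of Theorem \ref{thm:cost}}
For two observations let $K\otimes K'$ be the observation $x\mapsto K^x\otimes K'^x$.
\begin{lemma}\label{lemma:basic}
Let $c,c'$ be costs, $K,K'$ observations and $t\in\bN$.
\begin{enumerate}
\item $0\leq\Phi_t(c)\leq\Phi(c)\leq\min(H,\langle c\rangle)$, and $\Phi_t,\Phi$ are non-decreasing in $c$.
\item If $K\in\cC(c)$ and $K'\in\cC(c')$, then $K\otimes K'\in\cC(c+c')$.
\item If $K\in\cC(c)$ and $W(c)\leq c'$, then $PK\in\cC(c')$.
\item $\Phi(\beta c)\leq\beta\,\Phi(c)$ for $\beta\geq1$.
\item If $h<\infty$, then $\cI(P_tK)\geq\cI(K)-th$.
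\item Let $\rho$ be an admissible metric, $\gamma>0$, and let $(u_a)_{a\in A}$ be finitely many measurable functions which are $1$-Lipschitz for $\rho$. Then the observation $K^x(a)=e^{-\gamma u_a(x)}/\sum_{b\in A}e^{-\gamma u_b(x)}$ belongs to $\cC(2\gamma\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Sample $V$ from $K^{X_t}$. By data processing and stationarity,
\[ \cI(P_tK)=I(X_0;V)\leq I(X_t;V)=\cI(K)\leq H. \]
Convexity gives $\cI(K)\leq\int D(K^x\|K^y)\,\pi(dx)\pi(dy)$, which is at most $\langle c\rangle$ for $K\in\cC(c)$. Monotonicity is clear.

b) Relative entropy is additive over products.

c) For every $\nu\in\cP_{x,y}$, joint convexity gives
\[ D\bigl((PK)^x\|(PK)^y\bigr)\leq\int D(K^z\|K^w)\,\nu(d(z,w))\leq\int c\;d\nu. \]

d) Given $K\in\cC(\beta c)$, report the output of $K$ with probability $1/\beta$ and a new blank symbol otherwise. This divides both $D(K^x\|K^y)$ and $\cI(K)$ by $\beta$.

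e) Sample $V$ from $K^{X_1}$. Then
\[ \cI(K)=I(X_0,X_1;V)=\cI(PK)+I(X_1;V\,|\,X_0), \]
and the last term is at most $\int H(P^x)\,\pi(dx)=h$. Apply this to $K,PK,\dots,P_{t-1}K$.

f) When $x$ is replaced by $y$, the numerator and the denominator each change by a factor of at most $e^{\gamma\rho(x,y)}$. So $\log(K^x(a)/K^y(a))\leq2\gamma\rho(x,y)$ for all $a$.
\end{proof}

The next lemma is the central step.
\begin{lemma}\label{lemma:exchange}
Let $t\in\bN$, and let $c,c''$ be costs such that $P_tK\in\cC(c'')$ for all $K\in\cC(c)$. Then for every cost $c'$
\begin{align}\label{eq:exchange}
\Phi_t(c)-\Phi_t(c')\leq\Phi(c'+c'')-\Phi(c').
\end{align}
\end{lemma}
\begin{proof}
Take $K\in\cC(c)$ and $K'\in\cC(c')$. Given $(X_0,X_t)$, sample $U$ from $K'^{X_0}$ and independently $V$ from $K^{X_t}$, so that $U,X_0,X_t,V$ is a Markov chain. By the chain rule,
\begin{align}\label{eq:chain-rule}
\cI(P_tK)=I(X_0;V)=I(X_0,U;V)=I(U;V)+I(X_0;V\,|\,U).
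\end{align}
By reversibility the law of $U$ given $X_t$ is $(P_tK')^{X_t}$. Therefore
\[ I(U;V)\leq I(U;X_t)=\cI(P_tK')\leq\Phi_t(c'). \]
The law of $(U,V)$ given $X_0$ is $(K'\otimes P_tK)^{X_0}$, and this observation belongs to $\cC(c'+c'')$ by Lemma \ref{lemma:basic} b). Therefore
\[ I(X_0;V\,|\,U)=I(X_0;U,V)-I(X_0;U)\leq\Phi(c'+c'')-\cI(K'). \]
Inserting both estimates in \eqref{eq:chain-rule} yields $\cI(P_tK)+\cI(K')\leq\Phi_t(c')+\Phi(c'+c'')$. Now take the supremum over $K$ and over $K'$.
\end{proof}

\begin{lemma}\label{lemma:numerical}
Let $\kappa\in(0,1]$ and let $t$ be the smallest positive integer with $(1-\kappa)^t\leq\frac14$. Then $\kappa t\leq\frac32$.
\end{lemma}
\begin{proof}
This is clear for $t=1$. For $t\geq2$ we have $(1-\kappa)^{t-1}>\frac14$, so it suffices to show $(1-\frac3{2t})^{t-1}\leq\frac14$. For $t=2,3,4$ the left hand side equals $\frac14,\frac14,\frac{125}{512}$. For $t\geq5$ the inequality $-\log(1-u)\geq\frac{2u}{2-u}$, $u\in[0,1)$, gives
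\[ -(t-1)\log\Bigl(1-\frac3{2t}\Bigr)\geq\frac{6(t-1)}{4t-3}\geq\frac{24}{17}>\log4. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Fix $t$ and write $\theta=(1-\kappa)^t$, $f(\beta)=\Phi_t(\beta c)$ and $g(\beta)=\Phi(\beta c)$. These functions are non-decreasing, and $0\leq f(\beta)\leq g(\beta)\leq\beta\langle c\rangle$. In particular they are integrable near $0$ with respect to $d\beta/\beta$.

Let $L>1$. Applying Lemma \ref{lemma:basic} c) $t$ times shows that $P_t$ maps $\cC(L\beta c)$ into $\cC(\theta L\beta c)$. Lemma \ref{lemma:exchange} with $c'=\beta c$ then gives
\[ f(L\beta)-f(\beta)\leq g((1+L\theta)\beta)-g(\beta),\qquad\beta>0. \]
Integrate this over $(0,b]$ with respect to $d\beta/\beta$. This measure is invariant under dilations, so both sides telescope:
\begin{align}\label{eq:scales}
\int_b^{Lb}f(\beta)\db\leq\int_b^{(1+L\theta)b}g(\beta)\db .
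\end{align}
Take $b=1$ and $L=e$. The left hand side is at least $f(1)$. By Lemma \ref{lemma:basic} d) the right hand side is at most $e\theta g(1)$. This is the first claim.

For the second claim we may assume $h<\infty$. Choose $t$ as in Lemma \ref{lemma:numerical}, and take $b=\frac12$ and $L=4$, so that $1+L\theta\leq2$. By Lemma \ref{lemma:basic} e) we have $f\geq g-th$, and \eqref{eq:scales} implies
\[ \int_{1/2}^2g(\beta)\db-th\log4\leq\int_{1/2}^1g(\beta)\db . \]
Hence $g(1)\log2\leq\int_1^2g(\beta)\db\leq th\log4$. So $\kappa\,\Phi(c)\leq2\kappa th\leq3h$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:entropy-curvature} and \ref{thm:decay}}
It remains to see that a large budget buys all the information.
\begin{lemma}\label{lemma:rich}
If $\rho$ is an admissible metric, then
\[ \sup_{\beta>0}\Phi(\beta\rho)\geq H\qquad\text{and}\qquad\sup_{\beta>0}\Phi_t(\beta\rho)\geq I(X_0;X_t). \]
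\end{lemma}
\begin{proof}
Let $\phi:E\to A$ be measurable with $A$ finite. In \eqref{eq:partitions} we may assume that each value of $\phi$ has positive probability and that $|A|\geq2$. Given $\epsilon>0$, choose non-empty compact sets $C_a\subset\phi^{-1}(a)$ whose union has measure at least $1-\epsilon$. The functions $u_a(x)=\min_{y\in C_a}\rho(x,y)$ are $1$-Lipschitz. They are also lower semi-continuous, as $\rho$ is lower semi-continuous and $C_a$ is compact. For $a\neq b$ the metric is positive on the compact set $C_a\times C_b$, so there is $r>0$ with $u_b\geq r$ on $C_a$ for all $a\neq b$.

Let $K\in\cC(2\gamma\rho)$ be the observation from Lemma \ref{lemma:basic} f). For $x\in C_a$ we have $K^x(a)\geq1-|A|e^{-\gamma r}$. So for large $\gamma$ a sample $V$ of $K^{X_t}$ satisfies $\bP(V\neq\phi(X_t))\leq2\epsilon$. By data processing,
\[ \Phi(2\gamma\rho)\geq I(\phi(X_t);V),\qquad\Phi_t(2\gamma\rho)\geq I(\phi(X_0);V). \]
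Mutual information is a continuous function of a law on $A\times A$. As $\epsilon\to0$ the right hand sides therefore converge to $H(\phi(X_0))$ and $I(\phi(X_0);\phi(X_t))$, and \eqref{eq:partitions} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:entropy-curvature} and \ref{thm:decay}]
By Theorem \ref{thm:cost} and Lemma \ref{lemma:basic} a), for every $\beta>0$ we have $\kappa\,\Phi(\beta\rho)\leq3h$ and $\Phi_t(\beta\rho)\leq e(1-\kappa)^tH$. Now use Lemma \ref{lemma:rich}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eigendistance}]
Assume $\kappa>0$, as otherwise there is nothing to prove. Let $K^x$ report $[x]$ with probability $1-\epsilon$ and a uniformly chosen class otherwise. Then $D(K^x\|K^y)$ is finite, and it vanishes when $\rho(x,y)=0$. So $K\in\cC(\beta\rho^p)$ for large $\beta$. Theorem \ref{thm:cost} gives $(1-(1-\kappa)^p)\,\cI(K)\leq3h$, and $\cI(K)\to H([X_0])$ as $\epsilon\to0$.
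\end{proof}

\subsection{Proofs regarding couplings}
Here $E$ is finite. By conditioning on $\cF_s$, every co-adapted coupling and every cost satisfy
\begin{align}\label{eq:coadapted}
\bE\,W(c)(X_s,Y_s)\leq\bE\,c(X_{s+1},Y_{s+1}).
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:kappa-star}]
Suppose $W(\rho)\leq\theta\rho$ for a metric $\rho$. Using an optimal coupling in each step gives $\bE\rho(X_t,Y_t)\leq\theta^t\rho(x,y)$ from any pair $(x,y)$, and so $\bP(X_t\neq Y_t)=O(\theta^t)$.

Conversely, suppose that such couplings exist from all edges, and let $\theta'>\theta$. Define $\rho_0=0$ and $\rho_{k+1}=\ind_{x\neq y}+W(\rho_k)/\theta'$. The map $W$ is monotone and preserves pseudo-metrics, so $(\rho_k)_{k\geq1}$ is a non-decreasing sequence of metrics. By \eqref{eq:coadapted},
\[ \bE\rho_{k+1}(X_s,Y_s)\leq\bP(X_s\neq Y_s)+\bE\rho_k(X_{s+1},Y_{s+1})/\theta'. \]
On an edge this gives $\rho_k(x,y)\leq\sum_{s\geq0}\theta'^{-s}\,\bP(X_s\neq Y_s)<\infty$, and by the triangle inequality the sequence is bounded everywhere. Since $W$ is continuous, the limit is a metric with $\rho=\ind_{x\neq y}+W(\rho)/\theta'$. Thus $W(\rho)\leq\theta'\rho$ and $1-\kappa_*\leq\theta'$.

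Finally let $W(\rho)=(1-\kappa)\rho$, and let $\rho'$ have curvature at least $\kappa'$. Choose $C$ with $\rho\leq C\rho'$. Applying $W^t$ gives $(1-\kappa)^t\rho\leq C(1-\kappa')^t\rho'$ for all $t$, so $\kappa\geq\kappa'$.
\end{proof}

The next lemma does not assume any curvature. It limits the speed at which iterating $W$ can shrink an arbitrary cost.
\begin{lemma}\label{lemma:flow}
Let $B\geq1$ and $k\geq0$ be integers and let $c$ be a cost with $F:=\Phi_B(c)>0$. Then
\[ \bigl\langle W^{kB}(c)\bigr\rangle\geq\frac Fe\,2^{-kH/F}. \]
\end{lemma}
\begin{proof}
Write $c_j=W^{jB}(c)$. By Lemma \ref{lemma:basic} c), $P_B$ maps $\cC(\beta c_{j-1})$ into $\cC(\beta c_j)$. Lemma \ref{lemma:exchange} with $c'=c''=\beta c_j$ gives
\[ \Phi_B(\beta c_{j-1})-\Phi_B(\beta c_j)\leq\Phi(2\beta c_j)-\Phi(\beta c_j). \]
Sum over $j=1,\dots,k$. For $\beta\geq1$ we obtain from Lemma \ref{lemma:basic} a) that
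\[ F-\beta\langle c_k\rangle\leq\Phi_B(\beta c_0)-\Phi_B(\beta c_k)\leq\sum_{j=1}^k\bigl(\Phi(2\beta c_j)-\Phi(\beta c_j)\bigr). \]
Integrate over $[1,b]$ with respect to $d\beta/\beta$. The $j$-th summand contributes
\[ \int_b^{2b}\Phi(\beta c_j)\db-\int_1^2\Phi(\beta c_j)\db\leq H\log2, \]
and therefore $F\log b-b\langle c_k\rangle\leq kH\log2$. The choice $b=e\,2^{kH/F}$ gives $b\langle c_k\rangle\geq F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
In both parts $H\geq8\max(h,1)$. For b) this follows from $h\leq\log(\Delta+1)\leq\log(2\Delta)$ and $12\log2>8$. Moreover $h>0$, since a deterministic chain which is irreducible and reversible has at most two states. We first show that for every cost $c$
\begin{align}\label{eq:general-coupling}
\Phi(c)\geq\tfrac34H\qquad\text{implies}\qquad\bE\,c(X_t,Y_t)\geq\frac H6\,e^{-23ht/H}.
\end{align}
Let $B=\lfloor H/(8h)\rfloor\geq H/(16h)$, and write $t=kB+r$ with $0\leq r<B$. If $K\in\cC(c)$, then by Lemma \ref{lemma:basic} c) and e) we have $P_rK\in\cC(W^r(c))$ and
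\[ \cI(P_BP_rK)\geq\cI(K)-2Bh\geq\cI(K)-\tfrac14H. \]
So $\Phi_B(W^r(c))\geq\frac12H$. Now \eqref{eq:coadapted} and Lemma \ref{lemma:flow}, applied to $W^r(c)$, give
\[ \bE\,c(X_t,Y_t)\geq\bigl\langle W^t(c)\bigr\rangle\geq\frac H{2e}\,4^{-k}. \]
Since $k\leq16ht/H$, $16\log4<23$ and $2e<6$, this proves \eqref{eq:general-coupling}.

a) Let $K^x$ report $x$ with probability $1-\frac1n$ and a uniform point of $E$ otherwise. All entries of $K$ are at least $n^{-2}$, so $K\in\cC(c)$ for $c=2\log n\cdot\ind_{x\neq y}$. For a sample $V$ of $K^{X_0}$, Fano's inequality gives
\[ H(X_0\,|\,V)\leq\log2+\frac{\log n}n\leq2\leq\frac H4. \]
Hence $\Phi(c)\geq\frac34H$, and \eqref{eq:general-coupling} gives the claimed bound for $\bP(X_t\neq Y_t)$. Replacing $Y_s$ by $X_s$ for $s\geq\tau$ yields another co-adapted coupling, for which this probability is $\bP(\tau>t)$.

b) Let $\gamma=\log(2\Delta)$ and $K^x(a)=e^{-\gamma d(x,a)}/Z_x$ for $a\in E$. By Lemma \ref{lemma:basic} f), $K\in\cC(2\gamma d)$. There are at most $\Delta^j$ points at distance $j$ from $x$. So $1\leq Z_x\leq2$, and a sample $V$ of $K^{X_0}$ has $\bE\,d(X_0,V)\leq\sum_jj2^{-j}=2$. As $K^V$ is a probability vector on $E$, non-negativity of relative entropy gives
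\[ H(X_0\,|\,V)\leq-\bE\log K^V(X_0)\leq\log2+2\gamma\leq3\gamma\leq\frac H4. \]
Apply \eqref{eq:general-coupling} with $c=2\gamma d$ and use $h\leq\gamma=H/N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:expander}}
The graphs in b) are replacement products of a Cayley graph of $\bF_2^m$ with a small expander. This construction and its expansion are known from \cite{RVW:02,ALW:01}. We verify the expansion directly, because the same estimate controls the coupling.
\begin{lemma}\label{lemma:killing}
Let $R$ be a symmetric stochastic matrix with spectral gap at least $\gamma\in(0,\frac12]$, and let $A$ contain a fraction $\delta$ of the states. Write $\ind_A$ for the corresponding diagonal matrix. Then all eigenvalues of $R-\frac14\ind_A$ are at most $1-\gamma\delta/4$.
\end{lemma}
\begin{proof}
Work in $L^2$ of the uniform probability measure, and write $f=a+g$ with $a$ constant and $g$ of mean zero. From $f^2\geq a^2/2-g^2$ and $\frac14\geq\frac\gamma2$ we get
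\[ (f,f-Rf)+\tfrac14\|f\ind_A\|^2\geq\gamma\|g\|^2+\frac\gamma2\Bigl(\frac{\delta a^2}2-\|g\|^2\Bigr)\geq\frac{\gamma\delta}4\|f\|^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
a) We have $h\leq\log(\Delta+1)$, and $\pi(x)\leq\Delta/n$ gives $H\geq\log(n/\Delta)$. The first claim follows from Theorem \ref{thm:entropy-curvature}. If $n\geq(\Delta+1)^9$, then $\Delta\geq2$ and
\[ H\geq\tfrac89\log n\geq8\log(\Delta+1)\geq8\max(h,1), \]
so the second claim follows from Theorem \ref{thm:coupling} a).

b) Let $m$ be large and $M=8m$. Take a $3$-regular graph $\Gamma$ on $\{1,\dots,M\}$ whose simple random walk $P_\Gamma$ has a spectral gap bounded below independently of $m$. A random $3$-regular graph will do, see \cite{HLW:06}. The matrix $R=\frac58\mathrm{Id}+\frac38P_\Gamma$ is positive semi-definite, and its gap is at least some $\gamma\in(0,\frac12]$ which does not depend on $m$.

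Let $s_1,\dots,s_m$ be the standard basis of $\bF_2^m$, and draw $s_{m+1},\dots,s_M$ independently and uniformly from the non-zero vectors. For a linear form $\ell$ put $A_\ell=\{v:\ell(s_v)=1\}$. If $\ell\neq0$, Hoeffding's inequality gives $\bP(|A_\ell|\leq7m/4)\leq e^{-7m/8}<2^{-m}$. We can therefore fix the vectors so that $|A_\ell|\geq M/5$ for all $\ell\neq0$.

The graph has vertex set $\bF_2^m\times\{1,\dots,M\}$. The vertex $(z,v)$ is joined to $(z+s_v,v)$, and to $(z,w)$ for the three neighbours $w$ of $v$ in $\Gamma$. It is $4$-regular with $n=2^mM$, so $M\leq12\log n$. A step of the lazy walk can be generated as follows. With probability $\frac38$ move $v$ in $\Gamma$. With probability $\frac14$ \emph{refresh at $v$}, that is, add $\xi s_v$ to $z$ for a fair bit $\xi$. Otherwise do nothing. On functions of the form $(-1)^{\ell(z)}f(v)$, which span all functions, the walk acts on $f$ by the matrix $R-\frac14\ind_{A_\ell}$. By Lemma \ref{lemma:killing} its spectral gap is at least $\gamma/20$.

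To couple two walks $(z,v)$ and $(z',v')$, first run them independently up to the time $\sigma$ when $v=v'$. The matrix $R\otimes R$ has gap at least $\gamma$, and the diagonal has density $1/M$. By Lemma \ref{lemma:killing}, applied to functions vanishing on the diagonal, the restriction of $R\otimes R$ to the complement of the diagonal has largest eigenvalue at most $\eta:=1-\gamma/(4M)$. This restriction is symmetric with non-negative entries, so its norm is also at most $\eta$. By Cauchy--Schwarz, $\bP(\sigma>t)\leq M\eta^t$.

After time $\sigma$ let both walks make the same choices, with one exception: at a refresh at $v\leq m$ use opposite bits if $z_v\neq z'_v$. Then for each $v\leq m$ the coordinates $z_v$ and $z_v'$ agree forever after the first refresh at $v$. The chain on $\Gamma$ killed at such a refresh has the symmetric non-negative matrix $R-\frac14\ind_{\{v\}}$, so as before it survives $t$ steps with probability at most $\sqrt M\eta^t$. Altogether
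\[ \bP(\tau>2t)\leq(M+m\sqrt M)\,\eta^t\leq2M^2e^{-\gamma t/(4M)}. \]
The walks stay together after $\tau$, so Proposition \ref{prop:kappa-star} gives $\kappa_*\geq1-e^{-\gamma/(8M)}$. Since $M\leq12\log n$, both claims follow.
\end{proof}

\subsection{Proofs of the mixing estimates}
\begin{proof}[Proof of Corollary \ref{cor:mixing}]
Optimizing Theorem \ref{thm:decay} over the metric gives $I(X_0;X_t)\leq e(1-\kappa_*)^tH$, which is trivially true if $\kappa_*=0$. Pinsker's and Jensen's inequalities, together with $H\leq\log|E|$, give the first claim. In the transitive case $\|P_t^x-\pi\|_{TV}$ does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
Stochastic domination provides, for each pair $x\leq y$, a coupling of $P^x$ and $P^y$ supported on ordered pairs. Use these couplings in every step. The function $\phi(x)=|\{z:z\leq x\}|$ satisfies $\phi(y)\geq\phi(x)+1$ for $x<y$, and so
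\[ \bP(X_t\neq Y_t)\leq\bE\bigl(\phi(Y_t)-\phi(X_t)\bigr)=P_t^y(\phi)-P_t^x(\phi)=O(\lambda^t). \]
Proposition \ref{prop:kappa-star}, applied to the comparability graph, gives $1-\kappa_*\leq\lambda$. Now use Theorem \ref{thm:decay} as in the previous proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:resolution}]
We first bound $\Phi$. For $r\leq\frac12$ let $\psi$ be a measurable map with at most $r^{-q}$ values and $\rho(x,\psi(x))\leq r$. If $K\in\cC(\beta\rho)$ and $V$ is a sample of $K^{X_0}$, then
\[ \cI(K)\leq H(\psi(X_0))+I(X_0;V\,|\,\psi(X_0))\leq q\log\frac1r+\bE\,D\bigl(K^{X_0}\|K^{\psi(X_0)}\bigr)\leq q\log\frac1r+\beta r. \]
Put $\gamma=(q+1)\epsilon^{-1}\log(1/\epsilon)$, so that $2\leq\gamma\leq(q/\epsilon)^3$. With $r=1/\gamma$ we obtain
\[ \Phi(2\gamma\rho)\leq q\log\gamma+2\leq6q\log(q/\epsilon). \]
Next let $A$ be the set of centres of a cover by at most $\epsilon^{-q}$ balls of radius $\epsilon$, and let $K\in\cC(2\gamma\rho)$ be the observation from Lemma \ref{lemma:basic} f) with $u_a=\rho(\cdot,a)$. For every $y\in E$,
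\[ K^y\bigl(\{a:\rho(y,a)>2\epsilon\}\bigr)\leq|A|\,e^{-\gamma\epsilon}\leq\epsilon. \]
Define $\delta(x)=2\epsilon+\|(P_tK)^x-\pi K\|_{TV}$. Couple $V\sim(P_tK)^x$ and $V'\sim\pi K$ so that they agree with maximal probability. Then sample $Y\sim P_t^x$ and $Z\sim\pi$ from their conditional laws given that the outputs of $K$ are $V$ and $V'$. Outside an event of probability at most $\delta(x)$ we have $V=V'$, $\rho(Y,V)\leq2\epsilon$ and $\rho(Z,V')\leq2\epsilon$, and hence $\rho(Y,Z)\leq4\epsilon$. Finally, by Pinsker's inequality and Theorem \ref{thm:cost},
\[ \int\delta\;d\pi-2\epsilon\leq\bigl(\tfrac12\cI(P_tK)\bigr)^{\frac12}\leq\bigl(3e\,(1-\kappa)^t\,q\log(q/\epsilon)\bigr)^{\frac12}, \]
and $3e<9$.
\end{proof}

\end{document}
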